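\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\szego}{Szeg\H{o} }
\newcommand{\sqrtn}{\sqrt{N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\renewcommand{\d}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\half}{{\frac{1}{2}}}
\renewcommand{\phi}{\varphi}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\kcal}{\mathcal{K}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{maintheo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}
\newenvironment{defin}{\medskip\noindent{\it Definition:\/} }{\medskip}

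\title[Scaling asymptotics via wave packets]
{Scaling asymptotics of almost holomorphic Szeg\H{o} kernels via wave packets}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract} Shiffman and Zelditch proved that the \szego kernels of the
spaces $H^0_J(M,L^N)$ of almost holomorphic sections over a compact symplectic
manifold have a complete asymptotic expansion at the scale $1/\sqrtn$. We give a
short proof of their theorem. We expand the \szego projector only on wave
packets, where a spectral gap suffices to control the error. An interpolation
against uniform derivative bounds then gives the $\ccal^\infty$ expansion of the
kernel. The proof uses no parametrix for the projector, no stationary phase, no
localization of the projector and no off-diagonal or weighted estimates.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $(M,\om)$ be a compact symplectic manifold of dimension $2m$ with a
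compatible almost complex structure $J$ and a pre-quantum line bundle $L$.
Sections of $L^N$ may be viewed as functions on the unit circle bundle
$X\subset L^*$. Unless $J$ is integrable, the operator $\dbar_b$ on $X$ usually
annihilates none of them. Boutet de Monvel and Guillemin \cite{BG} replaced it by
a pseudodifferential operator $\bar D_0$, the initial term of a complex. The
sections annihilated by $\bar D_0$ are called almost holomorphic. They form a
finite-dimensional space $H^0_J(M,L^N)$, and the kernel $\Pi_N(x,y)$ of the
orthogonal projection onto this space is its \szego kernel.

The subject of this paper is the following theorem of Shiffman and Zelditch
\cite[Theorems 1 and 3.1]{SZ}. It is stated in Heisenberg coordinates
$(z,\theta)$ centered at a point $P_0\in M$ (see \S\ref{s-heisenberg}).

\begin{maintheo}\label{main} For every $K\ge0$,
\begin{multline*}
N^{-m}\,\Pi_N\Big(\frac{u}{\sqrtn},\frac{\theta}{N};
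\frac{v}{\sqrtn},\frac{\phi}{N}\Big)
=\frac1{\pi^m}\,e^{i(\theta-\phi)+u\cdot\bar v-\half(|u|^2+|v|^2)}\\
\times\Big[1+\sum_{r=1}^K N^{-\frac r2}\,b_r(P_0,u,v)
+N^{-\frac{K+1}2}R_K(P_0,u,v,N)\Big],
\end{multline*}
where the $b_r$ are polynomials, and $R_K$ and its $(u,v)$-derivatives are
bounded on bounded sets, uniformly in $N$ and $P_0$.
\end{maintheo}

\noindent We prove the precise version, including the degrees and parities of the
$b_r$, as Theorem \ref{precise}.

The proof in \cite{SZ} realizes the projector as a Fourier integral operator with
complex phase. It passes through a positive Lagrangean ideal, an almost analytic
canonical relation and a special phase function, and ends with complex stationary
phase. We work directly with the operator $\Box=N^{-1}\bar D_0^*\bar D_0$. Put
$h=N^{-1/2}$. There are three steps.

\begin{enumerate}
\item The Bochner--Kodaira formula shows that the spectrum of $\Box$ has a gap
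above $0$, and that the scaled kernels are bounded in $\ccal^\infty$.
\item On a wave packet of width $h$ at $P_0$, the operator $\Box$ acts as a power
series in $h$. By the gap, so do its resolvent and the projector $\Pi_N$. This
gives the expansion of the scaled kernel in the sense of distributions.
\item A family of functions which is $O(h^k)$ as a distribution and $O(1)$ in
$\ccal^\infty$ is $O(h^{k/2})$ in $\ccal^\infty$. Since $k$ is arbitrary, nothing
is lost.
\end{enumerate}

The complex of \cite{BG} enters because it defines the spaces in the theorem. We
assume nothing about the kernel of the projector. Our tools are the elementary
calculus of pseudodifferential operators, the Hermite basis and the Sobolev
lemma. (For complexes not assumed to be elliptic in degree one, we deduce the gap
from two known dimension formulas; see \S\ref{s-gap}.) When $J$ is integrable and
$\bar D_0=\dbar_b$, the argument proves the classical expansions of
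\cite{Cat,Ze,BSZ} without the parametrix of \cite{BS}.

The closest earlier work is that of Dai--Liu--Ma \cite{DLM} and Ma--Marinescu
\cite{MM2}; the latter paper also explains how to treat the operator of
\cite{BG}. From them we take the use of a spectral gap, the rescaling of the
Laplacian, and the computation of the coefficients from a formal resolvent series.
The bound $\deg b_r\le 3r$ obtained below is also known from their work. To
justify the formal series, Ma and Marinescu localize the projector by finite
propagation speed, extend the local geometry to $\R^{2m}$, and estimate the
rescaled resolvent and its derivatives in $h$ between weighted Sobolev spaces.
Later treatments of degenerate curvature, such as \cite{MS,Chi}, also begin by
localizing. Our point is that step (3) makes all of this unnecessary for Theorem
\ref{main}. The only resolvent estimate we need is the $\lcal^2$ bound given by
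the spectral theorem, and so it does no harm that $\Box$ is nonlocal. The two
devices we combine are themselves old. Expanding a resolvent on a fixed vector is
Kato's asymptotic perturbation theory \cite[Ch.~VIII]{Ka}, and improving an
expansion by interpolation is familiar from symbol calculus (see
\cite[\S18.1]{H} and \cite[\S2.2]{Cha}).

In the integrable case there are elementary proofs by
Berman--Berndtsson--Sj\"ostrand \cite{BBS} and Hezari--Kelleher--Seto--Xu
\cite{HKSX}. They rest on local reproducing formulas for holomorphic functions,
which are not available here. In the symplectic case, Charles \cite{Cha}
constructs projectors with such expansions inside an algebra of kernels, but does
not consider the $\bar D$-complex. Several of the works cited also describe the
kernel at distances much larger than $1/\sqrtn$. That is not part of Theorem
\ref{main}, and we do not address it.

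The paper is organized as follows. In \S\ref{s-geom} we fix notation and define
the spaces $H^0_J(M,L^N)$. Step (1) is carried out in \S\ref{s-estimates}, and
steps (2) and (3) in \S\ref{s-scaling}.

\section{Circle bundles and the $\bar D$-complex}\label{s-geom}

\subsection{The circle bundle}\label{s-circle}

Let $g=\om(\cdot,J\cdot)$. The hermitian line bundle $L$ has a metric connection
$\nabla^L$ with curvature $\Theta$ satisfying $\frac i2\Theta=\om$. Let
$\pi:X\to M$ be the unit circle bundle of $L^*$, let $\d_\theta$ generate the
$S^1$ action, and let $\al$ be the connection form, so that $\al(\d_\theta)=1$ and
$d\al=2\pi^*\om$. The word `invariant' always refers to the $S^1$ action.

The horizontal bundle $H=\ker\al\cong\pi^*TM$ inherits the splitting
$H\otimes\C=H^{1,0}\oplus H^{0,1}$. Sections of $\Lambda^q(H^{0,1})^*$ are called
$(0,q)$-forms. We measure them with the metric $2g$ on $H$ and the volume form
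$\frac1{2\pi}\al\wedge\pi^*dV_M$, where $dV_M=\om^m/m!$. A function or form $f$
has {\it weight\/} $N$ if $\d_\theta f=iNf$. The space $\lcal^2_N$ of square
integrable functions of weight $N$ is isometric to $\lcal^2(M,L^N)$. Throughout,
$$N\ge1,\qquad h=N^{-1/2},$$
$\|\cdot\|$ is the $\lcal^2$ norm, and constants are independent of $N$.

Let $Z_1,\dots,Z_m$ be a local invariant orthonormal frame of $H^{1,0}$ with dual
coframe $\vartheta_j$. Then $d\al=i\sum\vartheta_j\wedge\bar\vartheta_j$, so
\begin{equation}\label{bracket}
[Z_k,\bar Z_j]=-i\delta_{jk}\,\d_\theta\mod H\otimes\C .
\end{equation}
Let $\epsilon_j$ be exterior multiplication by $\bar\vartheta_j$. We have
$\dbar_b=\sum\epsilon_j\bar Z_j$ on functions, and the same formula holds on forms
up to a term of order zero. We write $\nabla$ for the covariant derivative along
$H$, defined on forms by a hermitian connection pulled back from $M$, and
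$\nabla''$ for its $(0,1)$ part.

For $\xi\in T^*X$ we put $\tau=\xi(\d_\theta)$ and $\xi_H=\xi|_H$. The positive
multiples of $\al$ form the cone
$$\Sigma=\{\xi_H=0,\ \tau>0\}.$$

\subsection{Heisenberg coordinates}\label{s-heisenberg}

We use the charts of \cite[\S1.2]{SZ}.

\begin{defin} Choose coordinates $z\in\C^m$ centered at $P_0$ and a local frame
$e_L$ of $L$ such that, at the point $P_0$,
\begin{gather*}
\textstyle\sum dz_j\otimes d\bar z_j=g-i\om,\\
\|e_L\|=1,\qquad\nabla^Le_L=0,\qquad(\nabla^L)^2e_L=-(g+i\om)\otimes e_L .
\end{gather*}
The map $(z,\theta)\mapsto e^{i\theta}e_L^*(z)/\|e_L^*(z)\|$ is a {\it Heisenberg
chart\/} at $P_0$.
\end{defin}

In such a chart $g,\om,J$ are standard at the origin. In particular
$dV_M=\kappa(z)\,dz$ with $\kappa(0)=1$, where $dz$ is Lebesgue measure. The
conditions on $e_L$ say that $\nabla^Le_L=\ga\otimes e_L$ with
$\ga=-\sum\bar z_jdz_j+O(|z|^2)$. Hence $\al=d\theta+\be$, where
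$$\be=-\operatorname{Im}\ga
=\frac i2\sum(z_jd\bar z_j-\bar z_jdz_j)+O(|z|^2).$$
We may therefore choose the orthonormal frame so that
\begin{equation}\label{frame}
\bar Z_j=\d_{\bar z_j}-\frac i2z_j\,\d_\theta
+O(|z|)\,\d_z+O(|z|)\,\d_{\bar z}+O(|z|^2)\,\d_\theta .
\end{equation}

A family of Heisenberg charts is {\it bounded\/} if its members are defined over a
common ball $U\subset\C^m$, and the transition maps to and from a fixed finite
atlas of $X$ have uniformly bounded derivatives of each order. Since $M$ is
compact, there are bounded families containing a chart at every point.

\subsection{Invariant operators}\label{s-invariant}

All pseudodifferential operators below are classical, and $\sigma(A)$ denotes the
principal symbol of $A$; see \cite[\S18.1]{H}. Let $A$ be invariant of order
$\mu$, let $U\times S^1$ be a trivialization of $X$ with coordinates
$(z,\theta)$, and let $\chi,\chi_1\in\ccal^\infty_0(U)$. The kernel of
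$\chi_1A\chi$ depends on the two angles only through their difference, so its full
symbol is independent of $\theta$. Thus
\begin{equation}\label{local}
\chi_1A\chi\,\big(e^{iN\theta}f(z)\big)=e^{iN\theta}\,p(z,D_z,N)f,
\qquad p(z,\zeta,\tau)\sim\sum_{j\ge0}p_{\mu-j}(z,\zeta,\tau).
\end{equation}
Here $z$ is regarded as a point of $\R^{2m}$, $p$ has compact support in $z$, and
$p_{\mu-j}$ is homogeneous of degree $\mu-j$ in $(\zeta,\tau)$. Conversely, such
symbols define invariant operators by the right side of (\ref{local}).

We note two consequences of invariance. First, by (\ref{local}) and a partition of
unity on $M$, an invariant homogeneous symbol supported in $\{\tau<0\}$ is the
principal symbol of an operator which vanishes in all weights $N\ge1$. Second, a
smoothing operator $A$ has norm $O(N^{-l})$ on $\lcal^2_N$ for every $l$, because
$A\d_\theta^l$ is bounded.

\subsection{Almost holomorphic sections}\label{s-ah}

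Only the first two operators of the complex play a role. Let
$\Gamma=\{\xi\ne0:\tau\ge0\}\setminus\Sigma$.

\begin{defin} A {\it $\bar D$-complex\/} is a pair of invariant first order
pseudodifferential operators $\bar D_q$ from $(0,q)$-forms to $(0,q+1)$-forms,
$q=0,1$, such that:
\begin{enumerate}
\item[(i)] $\bar D_1\bar D_0=0$;
\item[(ii)] $\sigma(\bar D_q)-\sigma(\dbar_b)$ and its first derivatives vanish on
$\Sigma$;
\item[(iii)] $\sigma(\bar D_0)$ is injective on $\Gamma$;
\item[(iv)] at least one of the following holds:
\begin{enumerate}
\item[(a)] $\ker\sigma(\bar D_1)=\operatorname{im}\sigma(\bar D_0)$ on $\Gamma$;
\item[(b)] for large $N$, the dimension of $\ker\bar D_0\cap\lcal^2_N$ is the
Riemann--Roch number $r_N=\int_Me^{Nc_1(L)}\operatorname{Td}(M)$.
\end{enumerate}
\end{enumerate}
\end{defin}

Condition (a) is ellipticity in degree one. It is automatic when
$\sigma(\bar D_1)$ is exterior multiplication by $\sigma(\bar D_0)$. In
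particular, $\dbar_b$ is a $\bar D$-complex when $J$ is integrable. We allow (b)
so as to need no property of the Boutet de Monvel--Guillemin complex beyond those
recorded in \cite[\S2.5]{SZ}. These include (i)--(iii), which come from
\cite[Appendix, Theorem 5.9]{BG} and the choice of $\sigma(\bar D_0)$, and (b),
which is \cite[Lemma 14.14]{BG}. Thus the definition covers the operators of
\cite{SZ}. Condition (iv) serves only to prove Proposition \ref{gap}.

Fix a $\bar D$-complex. By (iii), the self-adjoint invariant operator
$\bar D_0^*\bar D_0-\d_\theta^2$ is elliptic on $X$. Hence
$$\Box=N^{-1}\bar D_0^*\bar D_0\quad\text{on }\lcal^2_N$$
has discrete spectrum and an orthonormal basis of smooth eigenfunctions. Its
kernel $\hcal^2_N=\ker\bar D_0\cap\lcal^2_N$ is by definition the space
$H^0_J(M,L^N)$. The orthogonal projection $\Pi_N$ onto $\hcal^2_N$ has the kernel
\begin{equation}\label{kernel}
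\Pi_N(x,y)=\sum_iS_i(x)\overline{S_i(y)},
\end{equation}
where $\{S_i\}$ is an orthonormal basis of $\hcal^2_N$.

\section{Estimates for almost holomorphic sections}\label{s-estimates}

\subsection{The basic estimate}\label{s-basic}

We treat functions and $(0,1)$-forms together, assuming (a) in the second case.
Put
$$\begin{array}{lll}
\dcal=\bar D_0,&\dcal_b=\dbar_b&\text{if }q=0,\\[3pt]
\dcal=(\bar D_0^*,\bar D_1),\quad&\dcal_b=(\dbar_b^*,\dbar_b)\quad&\text{if }q=1.
\end{array}$$
In both cases $\sigma(\dcal)$ is injective on $\Gamma$. The following lemma
transfers estimates from $\dcal_b$ to $\dcal$.

\begin{lem}\label{compare} For each $\ep>0$ there is a constant $C_\ep$ such that
$$\|\dcal_bf\|\le\ep\|\nabla f\|+C_\ep\big(\|\dcal f\|+\|f\|\big)$$
for all smooth $(0,q)$-forms $f$ of weight $N\ge1$.
\end{lem}

\begin{proof} The symbol of $\nabla$ is tensor multiplication by $i\xi_H$. By (ii)
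and Taylor's formula in $\xi_H$, we have
$\sigma(\dcal_b)=\sigma(\dcal)+\sigma_0\,\sigma(\nabla)$ on $\{\tau>0\}$, where
$\sigma_0$ is invariant, homogeneous of degree $0$, and zero on $\Sigma$. The
invariant open cones
$$\{\tau>0,\ |\sigma_0|<\ep\},\qquad\{\sigma(\dcal)\text{ is injective}\},
\qquad\{\tau<0\}$$
cover $T^*X\setminus0$, and on the second of them $\sigma(\dcal)$ has a smooth
left inverse. An invariant homogeneous partition of unity therefore gives
$$\sigma(\dcal_b)=\sigma_1\,\sigma(\nabla)+\sigma_2\,\sigma(\dcal)+\sigma_3,$$
where $\sigma_1,\sigma_2$ have degree $0$, $\sup|\sigma_1|<\ep$, and $\sigma_3$ is
supported in $\{\tau<0\}$. We quantize these symbols, treating $\sigma_3$ as in
\S\ref{s-invariant}. In all weights $N\ge1$ we obtain
$$\dcal_bf=B_1\nabla f+B_2\dcal f+B_3f,$$
with fixed operators $B_i$ of order $0$ and $\sigma(B_1)=\sigma_1$. Since
$\ep^2-B_1^*B_1$ has positive definite principal symbol, it equals $B^*B$ plus a
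smoothing operator for some $B$ of order $0$. Hence
$$\|B_1\nabla f\|\le\ep\|\nabla f\|+C\|\nabla f\|_{H^{-1}}
\le\ep\|\nabla f\|+C'\|f\|.$$
As $B_2$ and $B_3$ are bounded, the lemma follows.
\end{proof}

\begin{prop}\label{basic} For large $N$, smooth $(0,q)$-forms $f$ of weight $N$
satisfy
\begin{align}
\|\nabla f\|&\le C\big(\|\dcal f\|+\sqrtn\,\|f\|\big)&&(q=0),\label{basic0}\\
\|\nabla f\|+\sqrtn\,\|f\|&\le C\,\|\dcal f\|&&(q=1).\label{basic1}
\end{align}
\end{prop}

\begin{proof} We begin with the Bochner--Kodaira computation for $\dcal_b$. Write
$\equiv$ for equality in weight $N$ modulo operators $f\mapsto B\nabla f+B'f$,
where $B,B'$ are bundle maps independent of $N$. By (\ref{bracket}),
$[Z_k,\bar Z_j]\equiv N\delta_{jk}$. Up to order zero,
$\dbar_b^*=-\sum\epsilon_j^*Z_j$. Since
$\epsilon_k^*\epsilon_j+\epsilon_j\epsilon_k^*=\delta_{jk}$, we get
\begin{equation}\label{bochner}
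\begin{aligned}
\dcal_b^*\dcal_b&\equiv-\sum_jZ_j\bar Z_j
+\sum_{j,k}\epsilon_j\epsilon_k^*[Z_k,\bar Z_j]
\equiv(\nabla'')^*\nabla''+qN,\\
\nabla^*\nabla&\equiv-\sum_j(Z_j\bar Z_j+\bar Z_jZ_j)
\equiv2(\nabla'')^*\nabla''+mN.
\end{aligned}
\end{equation}
Apply these identities to $f$ and pair with $f$. The neglected terms are at most
$$C(\|\nabla f\|+\|f\|)\|f\|\le C'h\big(\|\nabla f\|^2+N\|f\|^2\big),$$
so they can be absorbed for large $N$. This proves (\ref{basic0}) and
(\ref{basic1}) with $\dcal_b$ in place of $\dcal$. Now insert Lemma \ref{compare}
with a small fixed $\ep$. The term $\ep\|\nabla f\|$ is absorbed on the left, and
$C_\ep\|f\|$ is negligible compared with $\sqrtn\,\|f\|$.
\end{proof}

\subsection{The spectral gap}\label{s-gap}

\begin{prop}\label{gap} There is a constant $c\in(0,1]$ such that $\Box$ has no
eigenvalue in $(0,c)$ for large $N$.
\end{prop}

\begin{proof} Assume (a). Let $\Box s=\la s$ with $\|s\|=1$, and put
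$f=\bar D_0s$. Then $\|f\|^2=N\la$, and $\dcal f=(N\la s,0)$ by (i). So
(\ref{basic1}) gives $N\sqrt\la\le CN\la$. Thus $\la=0$ or $\la\ge C^{-2}$.

Assume (b) instead. We use the following count of eigenvalues (\cite{GU};
\cite[Cor.~1.2]{MM1}, where it is derived from the Lichnerowicz formula and the
index theorem): there is a $\delta>0$ such that, for large $N$, the operator
$\nabla^*\nabla-mN$ on $\lcal^2_N$ has exactly $r_N$ eigenvalues below $\delta N$,
counted with multiplicity. Let $W$ be the sum of the eigenspaces of $\Box$ with
eigenvalues in $[0,c)$, and let $f\in W$, $\|f\|=1$. By (\ref{basic0}),
$\|\nabla f\|\le C\sqrtn$ with $C$ independent of $c\le1$. By (\ref{bochner}) and
Lemma \ref{compare},
$$\|\nabla f\|^2-mN=2\|\dbar_bf\|^2+O(\sqrtn)
\le2\big(C\ep+C_\ep\sqrt c+C_\ep h\big)^2N+O(\sqrtn).$$
This is less than $\delta N$ if we take first $\ep$ and then $c$ small, and $N$
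large. By the min-max principle, $\dim W\le r_N=\dim\ker\Box$. Hence $W=\ker\Box$.
\end{proof}

\subsection{Derivative bounds}\label{s-bounds}

Fix a Heisenberg chart, let $B_\rho=\{|u|\le\rho\}\subset\C^m$, and define the
scaled kernel
$$K_h(u,v)=N^{-m}\,\Pi_N(hu,0;hv,0).$$

\begin{prop}\label{bounds} For all $j$ and $\rho$, the norms
$\|K_h\|_{\ccal^j(B_\rho\times B_\rho)}$ are bounded as $N\to\infty$.
\end{prop}

\begin{proof} Choose finitely many invariant real vector fields $V_n$ spanning
$H$; they act on forms through $\nabla$. Let $s\in\hcal^2_N$, and let $M_k$ be the
largest of the norms $\|(hV)^Is\|$, where $(hV)^I$ is a product of $|I|\le k$
factors $hV_n$. We claim that $M_k\le C_k\|s\|$.

Let $|I|=k$, and move $\bar D_0$ to the left in the equation
$(hV)^I\bar D_0s=0$. This expresses $h\bar D_0(hV)^Is$ as a sum of terms
$h^{l+1}B(hV)^{I'}s$ with $l\ge1$ and $|I'|=k-l$. Here $B$ is an $l$-fold
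commutator of $\bar D_0$ with the $V_n$, and so has order one. In weight $N$ we
have $\|f\|_{H^1}\le C(\|\nabla f\|+N\|f\|)$. So each term has norm at most
$$Ch^2\|(hV)^{I'}s\|_{H^1}\le C'M_k.$$
Applying (\ref{basic0}) to $(hV)^Is$, we get $M_{k+1}\le C''M_k$, which proves the
claim.

For $f$ of weight $N$, put $\tilde f(u)=h^mf(hu,0)$. Then
\begin{equation}\label{tilde}
\|\tilde f\|_{\lcal^2(B_\rho)}\le C\|f\|.
\end{equation}
Let $\d_l$ be a real coordinate vector field on $\C^m$ and let $\be_l=\be(\d_l)$.
The field $\d_l-\be_l\d_\theta$ is horizontal, so it equals $\sum_nc_{ln}(z)V_n$
with smooth $c_{ln}$. Hence
$$\d_l\tilde f=\sum_nc_{ln}(hu)\,\widetilde{hV_nf}+ih^{-1}\be_l(hu)\,\tilde f .$$
Because $\be(0)=0$, the coefficients on the right are bounded on $B_\rho$ together
with all their derivatives. By iteration, every derivative of $\tilde s$ is
$O(\|s\|)$ in $\lcal^2(B_\rho)$, for every $\rho$. The Sobolev lemma then gives
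$|\d^\ga\tilde s(u)|\le C_{\ga,\rho}\|s\|$ for $u\in B_\rho$ and every multi-index
$\ga$. This bounds the norm of the functional $s\mapsto\d^\ga\tilde s(u)$ on
$\hcal^2_N$; that is,
$$\sum_i|\d^\ga\tilde S_i(u)|^2\le C_{\ga,\rho}^2 .$$
By (\ref{kernel}), $K_h(u,v)=\sum_i\tilde S_i(u)\overline{\tilde S_i(v)}$, and the
Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\section{Scaling asymptotics}\label{s-scaling}

We say that a polynomial has {\it type\/} $d$ if all its monomials have degrees in
$\{d,d-2,d-4,\dots\}$. Likewise, a differential operator on $\C^m$ has type $d$ if
it is a linear combination of products of $d,d-2,d-4,\dots$ factors
$u_j,\bar u_j,\d_{u_j},\d_{\bar u_j}$. We write
$$E(u,v)=\pi^{-m}e^{\psi_2(u,v)},\qquad
\psi_2(u,v)=u\cdot\bar v-\tfrac12(|u|^2+|v|^2).$$
The precise form of Theorem \ref{main} is as follows.

\begin{theo}\label{precise} Let $\Pi_N$ be the \szego kernels of a
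$\bar D$-complex, written in a Heisenberg chart at $P_0\in M$. For every $K\ge0$,
\begin{multline*}
N^{-m}\,\Pi_N\Big(\frac{u}{\sqrtn},\frac{\theta}{N};
\frac{v}{\sqrtn},\frac{\phi}{N}\Big)\\
=e^{i(\theta-\phi)}E(u,v)\Big[1+\sum_{r=1}^KN^{-\frac r2}\,b_r(P_0,u,v)
+N^{-\frac{K+1}2}R_K(P_0,u,v,N)\Big],
\end{multline*}
where:
\begin{itemize}
\item $b_r$ is a polynomial of type $3r$ in $u,\bar u,v,\bar v$;
\item $\|R_K\|_{\ccal^j(B_\rho\times B_\rho)}\le C_{K,j,\rho}$ for all $j\ge0$ and
$\rho>0$. One constant serves for all $N$, all $P_0$ and all charts in a bounded
family.
\end{itemize}
\end{theo}

\begin{rem} In \cite[Theorem 3.1]{SZ}, $b_r$ is a sum of polynomials of type $3r$
multiplied by powers $\psi_2^l$, $0\le l\le2[r/2]$. The statement above has this
form, with only $l=0$ occurring.

The uniformity in the chart asserted in \cite{SZ} has to be read for bounded
families. Indeed, multiplying $e_L$ by $\exp(it(\operatorname{Re}z_1)^3)$ gives a
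Heisenberg chart for every real $t$, and changes $b_1=\lim_NR_0$ by
$\pm it[(\operatorname{Re}u_1)^3-(\operatorname{Re}v_1)^3]$.
\end{rem}

\subsection{Wave packets}\label{s-packets}

Let the chart be defined over the ball $U$, and fix $\chi\in\ccal_0^\infty(U)$
equal to $1$ near $0$. To a function $f$ in the Schwartz space
$\scal=\scal(\C^m)$ we associate the wave packet
$$(Tf)(z,\theta)=h^{-m}e^{iN\theta}\chi(z)f(z/h)\in\lcal^2_N .$$
Since $\kappa(0)=1$, we have $\|Tf\|\le C\|f\|$ and
$\langle Tf_1,Tf_2\rangle\to\langle f_1,f_2\rangle$ as $h\to0$. For linear maps
$A_h$ from $\scal$ to functions or forms on $X$, the notation $A_h=O(h^k)$ means
that
$$\|A_hf\|\le h^k\nu(f)\qquad(f\in\scal)$$
for a continuous seminorm $\nu$ on $\scal$ independent of $h$. We never need to
know how $\nu$ depends on $k$.

\begin{lem}\label{taylor} There are differential operators $\Box_r$ of type $r+2$
such that, for every $k$,
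$$\Box\,T=T\sum_{r=0}^{k-1}h^r\Box_r+O(h^k).$$
Moreover $\Box_0=\sum_ja_j^*a_j$, where $a_j=\d_{\bar u_j}+\half u_j$.
\end{lem}

\begin{proof} Let $A$ be any invariant operator of order $\mu\ge0$. We first show
that
\begin{equation}\label{general}
N^{-\mu}A\,T=T\sum_{r<k}h^rA_r+O(h^k),\qquad A_r\text{ of type }r .
\end{equation}
Choose $\chi_1\in\ccal^\infty_0(U)$ equal to $1$ near the support of $\chi$. The
operator $(1-\chi_1)A\chi$ is smoothing, so it contributes $O(h^k)$. By
(\ref{local}),
$$N^{-\mu}(\chi_1ATf)(hu,\theta)=h^{-m}e^{iN\theta}\,p^h(u,D_u)f,\qquad
p^h(u,\eta)=N^{-\mu}p(hu,Nh\eta,N).$$
By homogeneity, $p^h$ equals $\sum_{2j<k}h^{2j}p_{\mu-j}(hu,h\eta,1)$ up to an
error whose $\eta$-derivatives of all orders are $O(h^k(1+|\eta|)^\mu)$. All
derivatives of $p_{\mu-j}(z,\zeta,1)$ are $O((1+|\zeta|)^\mu)$. So Taylor's
formula at $z=\zeta=0$ gives, for all $(u,\eta)\in\R^{2m}\times\R^{2m}$,
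$$p^h=\sum_{r<k}h^rA_r(u,\eta)+h^kw_h(u,\eta),\qquad
|\d_\eta^\ga w_h|\le C_\ga(1+|u|+|\eta|)^{k+\mu},$$
where
\begin{equation}\label{Ar}
A_r(u,\eta)=\sum_{2j+|\ga|+|\ga'|=r}
\d_z^\ga\d_\zeta^{\ga'}p_{\mu-j}(0,0,1)\,\frac{u^\ga\eta^{\ga'}}{\ga!\,\ga'!}\,.
\end{equation}
The operator $A_r=A_r(u,D_u)$ has type $r$. Integration by parts in $\eta$ shows
that
$$\Big|\int e^{i\langle u,\eta\rangle}w_h(u,\eta)\hat f(\eta)\,d\eta\Big|
\le\nu(f)(1+|u|)^{-m-1}$$
for some seminorm $\nu$, so $w_h(u,D_u)f$ is bounded in $\lcal^2(\C^m)$. Finally,
inserting the cutoff $\chi(hu)$ in front of $A_rf$ costs $O(h^k)$, since
$|1-\chi(hu)|\le Ch^k|u|^k$. This proves (\ref{general}). The same proof applies
componentwise when $A$ takes functions to forms.

Take $A=\bar D_0-\dbar_b$ and $\mu=1$. By (\ref{Ar}), $A_0$ and $A_1$ depend only
on the $1$-jet of $\sigma(A)$ at $(z,\zeta,\tau)=(0,0,1)$. This point lies on
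$\Sigma$ because $\be(0)=0$. So $A_0=A_1=0$ by (ii), and
$h(\bar D_0-\dbar_b)T=O(h)$. On the other hand, $h\bar Z_jT=Ta_j+O(h)$ by
(\ref{frame}). Therefore
$$\langle\Box Tf_1,Tf_2\rangle=\langle h\bar D_0Tf_1,h\bar D_0Tf_2\rangle
\longrightarrow\sum_j\langle a_jf_1,a_jf_2\rangle .$$
Now take $A=\bar D_0^*\bar D_0$ and $\mu=2$. Then (\ref{general}) gives
$\Box T=T\sum_{r<k+2}h^{r-2}A_r+O(h^k)$. The limit just computed forces, in turn,
$A_0=0$, $A_1=0$ and $A_2=\sum a_j^*a_j$. We put $\Box_r=A_{r+2}$.
\end{proof}

We recall the spectral theory of the Landau Hamiltonian $\Box_0$. The $a_j$ and
their complex conjugates $\bar a_j=\d_{u_j}+\half\bar u_j$ form a system of
annihilation operators for the harmonic oscillator
$\Omega=1+\sum(a_j^*a_j+\bar a_j^*\bar a_j)$ on $\R^{2m}$. The Hermite functions
$(a^*)^\ga(\bar a^*)^{\ga'}e^{-|u|^2/2}$ are an orthogonal basis of
$\lcal^2(\C^m)$, on which $\Box_0=|\ga|$ and $\Omega=1+|\ga|+|\ga'|$. Thus the
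spectrum of $\Box_0$ is $\{0,1,2,\dots\}$. The norms $\|\Omega^nf\|$ define the
topology of $\scal$ \cite[Appendix to \S V.3]{RS}. Hence uniformly bounded
functions of $\Box_0$ act equicontinuously on $\scal$.

The null space of $\Box_0$ consists of the $\lcal^2$ functions
$F(u)e^{-|u|^2/2}$ with $F$ entire. So the orthogonal projection $E$ onto it has
the Bargmann kernel $E(u,v)$. Let $Q$ be the inverse of $\Box_0$ on the range of
$1-E$, extended by zero. For $0<|\la|<1$,
\begin{equation}\label{laurent}
G_0(\la):=(\la-\Box_0)^{-1}=\la^{-1}E-\sum_{n\ge0}\la^nQ^{n+1}.
\end{equation}

\subsection{The projector on wave packets}\label{s-weak}

With $c$ as in Proposition \ref{gap}, we define operators on $\scal$ by
\begin{equation}\label{recursion}
G_r(\la)=G_0(\la)\sum_{j=1}^r\Box_j\,G_{r-j}(\la)\quad(r\ge1),\qquad
E_r=\frac1{2\pi i}\oint_{|\la|=c/2}G_r(\la)\,d\la .
\end{equation}
Note that $E_0=E$.

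\begin{prop}\label{weak} For every $k$,
$$\Pi_NT=T\sum_{r<k}h^rE_r+O(h^k).$$
\end{prop}

\begin{proof} The recursion says that $(\la-\sum h^j\Box_j)\sum h^rG_r(\la)=1$ as
formal series in $h$. So by Lemma \ref{taylor},
$$(\la-\Box)\,T\sum_{r<k}h^rG_r(\la)=T+O(h^k),$$
uniformly for $|\la|=c/2$. On this circle $\|(\la-\Box)^{-1}\|\le2/c$, by
Proposition \ref{gap}. Hence
$$(\la-\Box)^{-1}T=T\sum_{r<k}h^rG_r(\la)+O(h^k).$$
We integrate over the circle. The only point of the spectrum of $\Box$ that can
lie inside it is $0$, so the left side yields $\Pi_NT$.
\end{proof}

The form of the coefficients is a matter of algebra (compare \cite[\S1]{MM2}).

\begin{lem}\label{poly} The kernel of $E_r$ is $e_r(u,v)E(u,v)$, where $e_r$ is a
polynomial of type $3r$ in $u,\bar u,v,\bar v$.
\end{lem}

\begin{proof} Let $\kcal_d$ be the space of operators on $\scal$ with kernel
$e(u,v)E(u,v)$, where $e$ has type $d$. It is finite-dimensional and stable under
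adjoints. Differentiating the kernel shows that composition on the left with an
operator of type $n$ maps $\kcal_d$ to $\kcal_{d+n}$. For $\Box_0$ we have the
better formula
$$\Box_0(eE)=\Big[\sum_j(\bar u_j-\bar v_j-\d_{u_j})\,\d_{\bar u_j}e\Big]E,$$
so $\Box_0\kcal_d\subset\kcal_d$. Some nonzero polynomial in $\Box_0$ therefore
annihilates $\kcal_d$. Thus the operators in $\kcal_d$ take values in a finite sum
of eigenspaces of $\Box_0$. On that sum $E$ and $Q$ agree with polynomials in
$\Box_0$, so $E\kcal_d$ and $Q\kcal_d$ lie in $\kcal_d$. Taking adjoints gives the
same statements for composition on the right.

By (\ref{recursion}), $G_r$ is a sum of products
$G_0\Box_{j_1}G_0\cdots\Box_{j_l}G_0$ with $j_i\ge1$ and $\sum j_i=r$. By
(\ref{laurent}), the residue of such a product at $\la=0$ is a finite sum of
products in which each $G_0$ is replaced by $E$ or by some $-Q^{n+1}$, and at
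least one of them by $E$. Starting from that factor $E\in\kcal_0$ and multiplying
outward, we end in $\kcal_{r+2l}$. Since $l\le r$, this space is contained in
$\kcal_{3r}$.
\end{proof}

\subsection{Proof of Theorem \ref{precise}}\label{s-proof}

By (\ref{kernel}), the left side of the formula is exactly
$e^{i(\theta-\phi)}K_h(u,v)$, so it suffices to expand $K_h$. We may assume that
$N$ is large, since each $\Pi_N$ is a smooth function on $X\times X$. Fix $K$ and
$\rho$, and let $k=2K+2$. Choose $\psi\in\ccal_0^\infty(\C^m)$ supported in
$B_{\rho+1}$ and equal to $1$ near $B_\rho$, and put
$$F_h(u,v)=\psi(u)\psi(v)\Big[K_h(u,v)\,\kappa(hv)
-\sum_{r<k}h^re_r(u,v)E(u,v)\Big].$$
We estimate the Fourier transform $\hat F_h(\xi,\eta)$ in two ways.

For small $h$ we have $\chi(hu)=1$ on $B_{\rho+1}$. If $f\in\scal$ is supported in
this ball, the substitution $z=hv$ gives, for $u$ in the ball,
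$$\widetilde{\Pi_NTf}(u)=\int K_h(u,v)\,\kappa(hv)f(v)\,dv,\qquad
\widetilde{TE_rf}(u)=E_rf(u).$$
Take $f(v)=\psi(v)e^{-i\langle v,\eta\rangle}$, whose Schwartz seminorms grow
polynomially in $\eta$. Proposition \ref{weak}, Lemma \ref{poly} and (\ref{tilde})
show that the function $u\mapsto\int F_h(u,v)e^{-i\langle v,\eta\rangle}dv$ has
$\lcal^2$ norm at most $Ch^k(1+|\eta|)^n$, for some $n$ depending on $k$. As it is
supported in $B_{\rho+1}$, it follows that
\begin{equation}\label{small}
|\hat F_h(\xi,\eta)|\le Ch^k(1+|\eta|)^n .
\end{equation}
On the other hand, by Proposition \ref{bounds} the $F_h$ are bounded in every
$\ccal^j$ norm, and they have a fixed compact support. So for every $l$,
\begin{equation}\label{smooth}
|\hat F_h(\xi,\eta)|\le C_l(1+|\xi|+|\eta|)^{-l}.
\end{equation}
The geometric mean of (\ref{small}) and (\ref{smooth}) is
$$|\hat F_h(\xi,\eta)|\le C'_l\,h^{K+1}(1+|\xi|+|\eta|)^{(n-l)/2}.$$
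Since $l$ is arbitrary, Fourier inversion gives $\|F_h\|_{\ccal^j}=O(h^{K+1})$ for
every $j$.

The terms of $F_h$ with $r>K$ are themselves $O(h^{K+1})$, and $E(u,v)$ has no
zeros. Hence, in $\ccal^j(B_\rho\times B_\rho)$,
$$\frac{K_h(u,v)}{E(u,v)}=\frac1{\kappa(hv)}\sum_{r=0}^Kh^re_r(u,v)+O(h^{K+1}).$$
By Taylor's formula, $1/\kappa(hv)=\sum_{i=0}^Kh^i\kappa_i(v)+O(h^{K+1})$ in the
same norms, where $\kappa_i$ is a homogeneous polynomial of degree $i$ and
$\kappa_0=1$. This gives the required expansion, with
$$b_r=\sum_{i=0}^r\kappa_i(v)\,e_{r-i}(u,v).$$
We have $b_0=1$. The $i$-th summand has type $3r-2i$, so $b_r$ has type $3r$.

It remains to check uniformity. Propositions \ref{basic} and \ref{gap} involve no
chart, and $\Box_0$ is the same for all charts. The chart enters elsewhere only
through $\kappa$, $\be$, the coefficients of the vector fields $\bar Z_j$, the
functions $c_{ln}$, and the local symbols $p$ with their smoothing remainders. Each
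estimate uses finitely many seminorms of these. With $\chi$ and $\chi_1$ fixed,
such seminorms are bounded over a bounded family of charts. Hence so are the
constants $C_{K,j,\rho}$. \qed

\end{document}
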